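\documentclass[12pt]{amsart}
\usepackage[colorlinks=true]{hyperref}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\q}[1]{\mathbf #1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\operatorname{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LA}{\mathsf a}
\newcommand{\LB}{\mathsf b}
\newcommand{\LS}{\mathsf s}
\newcommand{\LT}{\mathsf t}
\DeclareMathOperator{\GT}{\underline{GT}}
\DeclareMathOperator{\SGT}{\underline{SGT}}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\DMT}{DMT}
\DeclareMathOperator{\AP}{AP}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\sgn}{sgn}

\title[A cancellation-free operator formula]{A cancellation-free bijective proof of the operator formula for monotone triangles}
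\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The operator formula expresses the number of monotone triangles with a given bottom row as a signed count of shifted Gelfand--Tsetlin patterns. Its known bijective proofs rely on nested applications of the involution principle. We give a proof that avoids this principle and runs in polynomial time. Its core is an insertion algorithm of Robinson--Schensted type, which turns the weighted operator formula into an ordinary bijection without any cancellation. In particular, modified Robbins polynomials are Schur positive for every strictly increasing bottom row. For consecutive bottom rows we obtain the bijection with totally symmetric plane partitions and semistandard tableaux that Aigner and Fischer asked for.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{alternating sign matrix} (ASM) is a square matrix over $\{0,1,-1\}$ in which the non-zero entries of every row and column read $1,-1,\ldots,-1,1$. Mills, Robbins and Rumsey \cite{MRR} conjectured that $n\times n$ ASMs are equinumerous with the descending plane partitions (DPPs) with parts at most $n$, which Andrews \cite{And} had counted. This was proved by Zeilberger \cite{Zei} and by Kuperberg \cite{Kup}. A further proof rests on Fischer's \emph{operator formula} \cite{Fis06} for monotone triangles.

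\medskip

Fischer and Konvalinka \cite{FK1} gave the first bijective proof of the operator formula. In \cite{FK2} they used it to relate ASMs and DPPs by a bijection with an auxiliary factor on each side. Their proof is a \emph{sijection} (signed bijection), assembled recursively from many smaller ones. The pieces are composed by the Garsia--Milne involution principle \cite{GM}, an iteration which comes with no polynomial bound on its length. Inoue \cite{Ino} found a simpler sijection, composed in the same way, which preserves the inversion number and the top entry. He also treated the version with $n+3$ statistics due to Fischer and Schreier-Aigner \cite{FS}.

\medskip

In all these proofs, negative objects arise because the operator may destroy the monotonicity of the bottom row. We show that these signs can be removed completely, and that the involution principle is not needed.

\subsection*{The operator formula}
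Let $\q k=(k_1<\dots<k_n)$ be integers. A \emph{monotone triangle} with bottom row $\q k$ is an integer array $(M_{i,j})_{1\le j\le i\le n}$ with strictly increasing rows, $M_{n,j}=k_j$, and $M_{i+1,j}\le M_{i,j}\le M_{i+1,j+1}$. The set of these is $\MT(\q k)$. For $\q k=(0,\ldots,n-1)$ they correspond to $n\times n$ ASMs: row $i$ lists the columns, numbered from $0$, whose first $i$ entries sum to $1$.

In a \emph{down-arrowed monotone triangle}, each entry $M_{i,j}$ with $i<n$ carries a label $u$, $v$ or $w$ (usually drawn as an arrow). The label $u$ is allowed if $M_{i,j}>M_{i+1,j}$, the label $v$ if $M_{i,j}<M_{i+1,j+1}$, and the label $w$ if both inequalities hold. The set of these is $\DMT(\q k)$. The weight is the product of all labels times
$$\prod_{i=1}^n X_i^{\Sigma_i-\Sigma_{i-1}+u_{i-1}-v_{i-1}},$$
where $\Sigma_i$ is the sum of row $i$, and $u_i$, $v_i$ count its labels $u$, $v$ (all are $0$ for $i=0$). The generating function $\mathcal R_{\q k}$ is the \emph{modified Robbins polynomial} \cite{FH}. The weighted operator formula of \cite{FS} states that
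\begin{equation}\label{op}
\mathcal R_{\q k}=\prod_{1\le p<q\le n}\left(u\e_{k_p}+v\e_{k_q}^{-1}+w\e_{k_p}\e_{k_q}^{-1}\right)s_{(k_n,\ldots,k_1)}(X_1,\ldots,X_n).
\end{equation}
Here $\e_{k_p}$ increases $k_p$ by $1$, and the Schur polynomial is extended to integer sequences by the bialternant formula. At $u=v=X_1=\dots=X_n=1$ and $w=-1$, this is the formula of \cite{Fis06} for $|\MT(\q k)|$.

\medskip

We interpret the right-hand side as in \cite{FK1}. An \emph{arrow pattern} is an array $T=(T_{p,q})_{1\le p<q\le n}$ over $\{u,v,w\}$. Its weight $\omega(T)$ is the product of its entries, and $\AP_n$ is the set of all arrow patterns. Let $\eps_p$ be the $p$-th unit vector. We obtain $d(\q k,T)$ from $\q k$ by adding, for each $p<q$, the vector $\eps_p$, $-\eps_q$ or $\eps_p-\eps_q$ according as $T_{p,q}$ is $u$, $v$ or $w$.

For $\q d\in\Z^n$, the signed set $\GT(\q d)$ of \emph{Gelfand--Tsetlin patterns} consists of the triangular integer arrays $G$ with bottom row $\q d$ in which each entry above the bottom row satisfies
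$$G_{i+1,j}\le G_{i,j}\le G_{i+1,j+1}\qquad\text{or}\qquad G_{i+1,j}>G_{i,j}>G_{i+1,j+1}.$$
Every entry of the second kind contributes $-1$ to the sign, and the weight is $\prod_iX_i^{\Sigma_i-\Sigma_{i-1}}$. If $\q d$ is weakly increasing, these are the classical patterns, and all are positive. The signed set $\SGT(\q k)$ of \emph{shifted Gelfand--Tsetlin patterns} consists of the pairs $(T,G)$ with $T\in\AP_n$ and $G\in\GT(d(\q k,T))$. The sign of a pair is that of $G$ times $-1$ for each $w$ in $T$.

\begin{theorem}\label{main}
For every strictly increasing $\q k$ there is an explicit set $\Adm(\q k)\subseteq\AP_n$ such that $d(\q k,T)$ is weakly increasing for all $T\in\Adm(\q k)$, together with the following maps.
\begin{enumerate}
\item A weight-preserving bijection
$$\DMT(\q k)\longrightarrow\{(T,G): T\in\Adm(\q k),\ G\in\GT(d(\q k,T))\},$$
where the weight of $(T,G)$ is $\omega(T)$ times the weight of $G$.
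\item A weight-preserving involution $T\mapsto T^*$ on $\AP_n\setminus\Adm(\q k)$ which exchanges two adjacent entries of $d(\q k,T)+(1,2,\ldots,n)$.
\item An injection of $\MT(\q k)$ into the positive part of $\SGT(\q k)$, and a sign-reversing involution on the complement of its image.
\end{enumerate}
None of these maps uses the involution principle. They and their inverses can be computed in time polynomial in $n$ and $k_n-k_1$.
\end{theorem}

Part (3) is the sijection of \cite{FK1} in the strongest form one could ask for when $\q k$ is increasing. Part (1) shows that, for $k_1\ge 0$, the polynomial $\mathcal R_{\q k}$ is a sum of Schur polynomials with coefficients in $\mathbb N[u,v,w]$, one for each element of $\Adm(\q k)$. No further cancellation is therefore possible in \eqref{op}. Strictness of $\q k$ is needed, since the right-hand side of \eqref{op} equals $-w$ for $\q k=(0,0)$. To our knowledge, Schur positivity was known only in special cases. For $u=0$ it is Lenart's theorem on Grothendieck polynomials \cite{Len}, and for $w=0$ the polynomial is a Schur polynomial times a Schur positive product, as in Tokuyama's formula \cite{Tok}. The remaining case is $\q k=(0,\ldots,n-1)$.

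\medskip

In that case, the Schur expansion is a sum over totally symmetric plane partitions (TSPPs) \cite{AFKNT,AF}. Aigner and Fischer \cite[Theorem 1.1]{AF} prove this mostly by computation, and they pose the problem of finding a bijection. We solve it. The shape $\pi(\Pi)$ and the weight $\omega(\Pi)$ of a TSPP $\Pi$ are recalled in Section~\ref{sec:pp}.

\begin{theorem}\label{tspp}
There is a weight-preserving bijection, computable in polynomial time in both directions, between $\DMT(0,\ldots,n-1)$ and the pairs consisting of a TSPP $\Pi$ in an $(n-1)\times(n-1)\times(n-1)$ box and a semistandard tableau of shape $\pi(\Pi)$ with entries at most $n$.
\end{theorem}

As a by-product, the auxiliary factors of \cite{FK2} can be dropped.

\begin{theorem}\label{dpp}
A single application of the involution principle, to two polynomial-time involutions, gives a bijection from $n\times n$ ASMs to DPPs with parts at most $n$. It sends the inversion number $\sum_{i<i',\,j'<j}A_{i,j}A_{i',j'}$ to the number of parts, and the number of zeros to the right of the $1$ in the last row to the number of parts equal to $n$.
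\end{theorem}

A recent preprint of Schlosser \cite{Sch} proposes a local bijection between ASMs and DPPs along different lines; we make no use of it.

\subsection*{Outline of the bijective proof}
We encode a down-arrowed monotone triangle as a word that describes a walk on partitions, and apply row insertion to this word. The starting point is the insertion of Berele and Regev \cite{BR}, which here plays the role that the uncrowding of set-valued tableaux \cite{Buch} plays for $u=0$. The view of insertion as a commutation rule for operators on partitions is that of Fomin and Greene \cite{FG}. Berele--Regev insertion does not always turn walks into walks, and our main new ingredient is an exceptional bumping rule that repairs this.

The recording tableau gives the Gelfand--Tsetlin pattern. The insertion tableau becomes an arrow pattern through a sequence of ribbon switches, as in \cite{Rem,BSS}, except that each of our switches expels one arrow. The arrow patterns that do not arise are cancelled at their first illegal step, in the spirit of Stembridge's proof of the Littlewood--Richardson rule \cite{Ste}.

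\subsection*{Outline of the paper}
Section~\ref{sec:red} treats a class of sijections that compose without iteration. Section~\ref{sec:walk} introduces the walks, and Section~\ref{sec:ins} the insertion. Arrow patterns are the subject of Section~\ref{sec:ap}. We prove Theorem~\ref{main} in Section~\ref{sec:op}, and the other two theorems in Section~\ref{sec:pp}. Following \cite{FK1}, we state the maps as Problems and give Constructions for them. We write $[\mathcal P]$ for $1$ if $\mathcal P$ is true and $0$ otherwise. After translating all entries, we may and do assume $k_1=0$.

\section{Signed sets and reductions}\label{sec:red}

A \emph{signed set} is a finite set whose elements have signs $\pm1$. Ordinary sets are regarded as positive.

\begin{definition}
A \emph{reduction} $\underline S\Rightarrow\underline T$ consists of a sign-preserving injection of $\underline T$ into $\underline S$ and a sign-reversing involution on the complement of its image.
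\end{definition}

Reductions $\underline S\Rightarrow\underline T$ and $\underline T\Rightarrow\underline U$ compose directly: we compose the injections, and use the first injection to carry the second involution into $\underline S$. To evaluate a chain of reductions at an element, we move forward until it is cancelled or reaches the end. If it is cancelled, we move its partner back to the start. Each link of the chain is thus used at most twice.

\begin{problem}\label{p:mt}
Give each label $w$ the sign $-1$. Construct a reduction $\DMT(\q k)\Rightarrow\MT(\q k)$.
\end{problem}
\begin{proof}[Construction]
An entry equal to one of its two lower neighbors has only one possible label, which is $u$ or $v$. All other entries above the bottom row, called \emph{special}, admit all three labels. The injection labels every special entry by $u$. The involution exchanges $v$ and $w$ at the first special entry not labeled $u$.
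\end{proof}

For $\q d\in\Z^n$, put $\xi_j=d_j+j$. If $\xi$ has a repeated entry, let $\sgn(\q d)=0$. Otherwise let $\sgn(\q d)$ be the sign of the permutation that sorts $\xi$, and define $\q d^{\uparrow}$ so that $(d^\uparrow_j+j)_j$ is the sorted sequence. Sijections for the next problem appear in \cite{FK1,Ino}. To get a reduction we use trees, an idea taken from \cite{Fis12}.

\begin{problem}\label{p:gt}
Construct a weight-preserving reduction $\GT(\q d)\Rightarrow\sgn(\q d)\GT(\q d^\uparrow)$, where the target is empty if $\sgn(\q d)=0$.
\end{problem}
\begin{proof}[Construction]
Add $j$ to the $j$-th entry of every row. The row $\eta$ above $\xi$ then satisfies $\eta_j\in[\min(\xi_j,\xi_{j+1}),\max(\xi_j,\xi_{j+1}))$, with a factor $-1$ whenever $\xi_j>\xi_{j+1}$. By induction, reduce the pattern formed by the first $n-1$ rows. What remains is a classical pattern, whose shifted bottom row is a set $E$ of $n-1$ integers, together with an ordering $\eta$ of $E$. Fix the classical pattern.

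Let $\Gamma$ be a directed tree on $\{1,\ldots,n\}$ with edges numbered $1,\ldots,n-1$. Attach to an edge $p\to q$ the interval $[\min(\xi_p,\xi_q),\max(\xi_p,\xi_q))$. Let $\underline O(\Gamma)$ be the set of orderings $\eta$ of $E$ in which each $\eta_j$ lies in the interval of edge $j$. The sign of $\eta$ is its sorting sign, times $-1$ for each edge $p\to q$ with $\xi_p>\xi_q$. We have to reduce $\underline O(\Gamma_0)$, where $\Gamma_0$ is the path $1\to2\to\dots\to n$.

If some interval is empty, so is $\underline O(\Gamma)$, and we stop. Otherwise suppose that two edges join $p$ to $q$ and to $r$, with $\xi_q$ weakly between $\xi_p$ and $\xi_r$; take the first such pair. The orderings in which both edges receive points of the first interval cancel by exchanging these points. The others form $\underline O(\Gamma')$, where $\Gamma'$ is obtained by sliding the end $p$ of the second edge to $q$. After a slide this edge spans fewer values of $\xi$, so there are at most $n^2$ slides.

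If no interval is empty and no slide is possible, then $\Gamma$ is a path along which $\xi$ is strictly monotone. In this case $\underline O(\Gamma)$ has one element if $E$ interlaces the sorted $\xi$, and none otherwise. To find its sign, consider the determinant whose rows are $(1,\ldots,1)$ and the vectors $\eps_q-\eps_p$ for the edges $p\to q$, in order. It is non-zero for $\Gamma_0$, and slides do not change it. Renumbering and reversing edges turns $\Gamma$ into the increasing path, and this multiplies the determinant by the sign of our element. The increasing path is also obtained from $\Gamma_0$ by permuting the vertices, which multiplies the determinant by $\sgn(\q d)$. Hence the sign is $\sgn(\q d)$. Row sums are never changed.
\end{proof}

\section{Monotone triangles as walks}\label{sec:walk}

We use letters $\LA_i,\LS_i,\LB_i$ of \emph{index} $i\ge1$. They act on partitions $\lambda=(\lambda_1,\lambda_2,\ldots)$ as follows.
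\begin{itemize}
\item The letter $\LA_i$ subtracts $1$ from $\lambda_i$, and is applicable if $\lambda_i>\lambda_{i+1}$.
\item The letter $\LS_i$ changes nothing, and is applicable if $\lambda_i>\lambda_{i+1}$.
\item The letter $\LB_i$ adds $1$ to $\lambda_i$, and is applicable if $i=1$ or $\lambda_{i-1}>\lambda_i$.
\end{itemize}
A word is a \emph{walk} from $\lambda$ to $\mu$ if its letters, read from left to right, can be applied in turn and take $\lambda$ to $\mu$. Letters whose indices differ by at least $2$ commute.

We regard $\LS_i$ and $\LB_i$ as two \emph{colors} of one letter $\LT_i$, and use the order
$$\LA_1<\LT_1<\LA_2<\LT_2<\cdots.$$
The \emph{type} of a letter is $\tau(\LA_i)=\emptyset$, $\tau(\LS_i)=\LS$, $\tau(\LB_i)=\LB$. Its \emph{level} is $h(\LT_i)=h(\LA_{i+1})=i$, with $h(\LA_1)=0$. A pair $yx$ is a \emph{descent} if $x\le\LT_{h(y)}$; that is, if $x<y$ or both letters are $\LT_i$. A \emph{row} is a word without adjacent descents. So a row consists, for $p=1,2,\ldots$, of some number $m_p$ of letters $\LA_p$ followed by at most one $\LT_p$. Let $\tau_p\in\{\emptyset,\LS,\LB\}$ record this last letter.

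\medskip

Given finitely supported sequences $\lambda$, $\mu$ and $(\tau_p)$, put
$$m_p=\lambda_p-\mu_p+[\tau_p=\LB],\qquad g_p=\mu_p-\lambda_{p+1}-[\tau_p\ne\emptyset].$$
Then
\begin{align}
\lambda_p-\lambda_{p+1}&=g_p+m_p+[\tau_p=\LS],\label{start}\\
\mu_p-\mu_{p+1}&=g_p+m_{p+1}+[\tau_p\ne\emptyset]-[\tau_{p+1}=\LB].\label{end}
\end{align}
When the letters of index $p$ in a row are applied, part $p-1$ equals $\mu_{p-1}$ and part $p+1$ equals $\lambda_{p+1}$. This gives the following criterion: \emph{the data describe a row that is a walk from $\lambda$ to $\mu$ if and only if all $m_p$ and $g_p$ are non-negative and $\mu$ is a partition.} In that case $\lambda$ is a partition by \eqref{start}.

We call such a row \emph{linked} at $p$ if $g_p=0$ and $\tau_{p+1}=\LB$, and \emph{full} at $p$ if $g_p=0$ and $\tau_p=\LB$.

\begin{problem}\label{p:walk}
Let $\lambda_p=k_{n+1-p}-(n-p)$ for $p\le n$. Construct a bijection between $\DMT(\q k)$ and sequences of rows $(R_n,\ldots,R_1)$ whose concatenation is a walk from $\lambda$ to $\emptyset$. The length of $R_r$ should be the exponent of $X_r$, and the labels $u$ and $w$ should correspond to the letters of types $\LB$ and $\LS$.
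\end{problem}
\begin{proof}[Construction]
Row $r$ of the triangle gives the partition $\lambda^{(r)}$ with $\lambda^{(r)}_p=M_{r,r+1-p}-(r-p)$ for $p\le r$. Let $R_r$ lead from $\lambda^{(r)}$ to $\lambda^{(r-1)}$, where for $p<r$ we take $\tau_p=\emptyset$, $\LS$ or $\LB$ according as $M_{r-1,r-p}$ is labeled $v$, $w$ or $u$. For $p\ge r$ take $\tau_p=\emptyset$. The conditions $g_p,m_p\ge0$ become
$$M_{r,r-p}+[\tau_p\ne\emptyset]\le M_{r-1,r-p}\le M_{r,r+1-p}-1+[\tau_p=\LB],$$
which are exactly the labeling rules.

Conversely, $g_p\ge0$ shows that a row removes at most one non-zero part. In any sequence of rows ending at $\emptyset$, the row $R_r$ therefore starts at a partition with at most $r$ parts, and it has $\tau_p=\emptyset$ for $p\ge r$. So the sequence comes from a triangle. Finally, the length of $R_r$ is $|\lambda^{(r)}|-|\lambda^{(r-1)}|$, plus the number of letters of type $\LS$, plus twice the number of type $\LB$. This equals $\Sigma_r-\Sigma_{r-1}+u_{r-1}-v_{r-1}$.
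\end{proof}

Note for later use that all letters of $R_r$ are at most $\LA_r$.

\section{An insertion algorithm}\label{sec:ins}

\subsection*{Insertion into a row}
Let $R$ be a row and $x$ a letter such that $Rx$ is a walk. If $Rx$ is a row, inserting $x$ into $R$ means appending it. Otherwise $x$ \emph{bumps} a letter $y$, by the following rule.

\begin{problem}\label{p:row}
Fix partitions $\lambda$ and $\mu'$. Construct a bijection $(R,x)\mapsto(y,R')$ between walks $Rx$ and walks $yR'$ from $\lambda$ to $\mu'$, where $R$ and $R'$ are rows but $Rx$ and $yR'$ are not. It should preserve the number of letters of each type.
\end{problem}
\begin{proof}[Construction]
Let $R$ end at $\mu$, and let $x$ have index $i$. The \emph{block} of $i$ is the maximal interval $[f,e]$ containing $i$ such that $R$ is linked at $f,\ldots,e-1$. Since $Rx$ is not a row, $R$ has a letter $\ge\LT_i$. In all cases,
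$$\text{$y$ is the first letter of $R$ that is at least $\LT_f$.}$$
Put $h=h(y)$. Let $y$ take $\lambda$ to $\lambda'$, and use primes for the data of $R'$, which is to lead from $\lambda'$ to $\mu'$.

Call $(R,x)$ \emph{ordinary} if $i=f$ and, in addition, $e=f$ or $\tau(x)\neq\LS$. Otherwise call it \emph{exceptional}. Call $(y,R')$ \emph{exceptional} if $R'$ is full at $h$, or if $\tau'_h=\LS$ and $R'$ is linked at $h$. Otherwise call it \emph{ordinary}. We match the two kinds separately.

\smallskip
\emph{Ordinary pairs.} Obtain $R'$ from $R$ by replacing $y$ with $x$. On words, this replacement is inverted by exchanging $y$ with the last letter $\le\LT_h$ of $R'$. We have $h\ge i$ and, with $\eps_0=0$,
\begin{equation}\label{gord}
g'=g+\eps_h-[\tau(x)\ne\LB]\,\eps_i-[\tau(y)=\LB]\,\eps_{h-1}.
\end{equation}
We must show that $Rx$ is an ordinary walk if and only if $yR'$ is.

Suppose $h=i$, so that $\tau_i=\tau(y)$ and $\tau_i'=\tau(x)$. By \eqref{gord}, we have $g\ge0$ with $R$ not linked at $i-1$ exactly when $g'\ge0$ with $R'$ not full at $i$. If $x=\LS_i$, then $R$ is linked at $i$ exactly when $R'$ is. It remains to check the intermediate partitions and the single letters. In the forward direction, \eqref{start} shows that $\lambda'$ is a partition, and that $y$ is applicable if it is $\LS_i$. In the backward direction, $\mu$ differs from $\mu'$ at most in part $i$. By \eqref{end}, $\mu_{i-1}\ge\mu_i$ because $R$ is not linked at $i-1$. Also $\mu_i\ge\mu_{i+1}$, because $\tau_i\neq\emptyset$ or $m_{i+1}\geq1$. This inequality is strict if $R$ is not linked at $i$, as needed for $x=\LS_i$.

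Suppose $h>i$. Then $\tau_i=\tau'_h=\emptyset$ and $m_{i+1}=0$. If $R$ is a walk, it is not linked at $i$, by \eqref{end}. So neither pair can be exceptional. If $y$ has index at least $i+2$, then $Rx$ and $yR'$ differ by commutations. Otherwise $y=\LT_{i+1}$, and up to commutations we are replacing $\LA_i^{m_i}yx$ with $y\LA_i^{m_i}x$. This is harmless for $y=\LS_{i+1}$. For $y=\LB_{i+1}$, both words impose the same condition on parts $i$ and $i+1$, namely $\lambda_i-\lambda_{i+1}\ge m_i+1+[\tau(x)\ne\LB]$.

\smallskip
\emph{Exceptional pairs.} Now $e>f$. If $\tau_f=\emptyset$, then $m_{f+1}\ge1$ by \eqref{end}. Hence in all cases $h=f$ and $\tau(y)=\tau_h$. Put
$$j=\begin{cases} i&\text{if }x\in\{\LA_i,\LB_i\},\\ i+1&\text{if }x=\LS_i\text{ and }i<e,\\ h&\text{if }x=\LS_e.\end{cases}$$
Define $R'$ by $\tau'_j=\tau(x)$, by $\tau'_p=\LB$ for the other $p\in[h,e]$, and by $\tau'_p=\tau_p$ outside the block. The definitions of $g$ and $m$, together with \eqref{end}, give
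\begin{align}
g'&=g+[\tau(x)=\LB]\,\eps_i-[\tau(y)=\LB]\,\eps_{h-1},\label{gexc}\\
m'_h&=m_h+[j>h],\label{mh}\\
m'_p&=m_p-[p=h+1,\ \tau_h=\emptyset]-[p=j,\ \tau(x)\ne\emptyset]\notag\\
&=\mu_{p-1}-\mu_p-[p=j,\ \tau(x)\ne\emptyset]\qquad(h<p\le e),\label{mp}
\end{align}
and the other $m_p$ are unchanged. We have $g'\ge0$ because $R$ is not linked at $h-1$. We have $m'\ge0$ because $\mu$ is a partition to which $x$ is applicable. So $R'$ is a walk, and $y$ is applicable to $\lambda$ by \eqref{start}. As $R'$ contains $\LT_h$, the word $yR'$ is not a row. The numbers of letters of types $\LS$ and $\LB$ are preserved, and hence so is the number of the remaining letters, since $\lambda$ and $\mu'$ are fixed.

If $j>h$, then $R'$ is full at $h,\ldots,j-1$ but not at $j$. If $j=h$, then $\tau'_h=\LS$, and $R'$ is linked at $h,\ldots,e-1$ but not at $e$. Thus $(y,R')$ is exceptional, and the inverse must be as follows.
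\begin{itemize}
\item If $R'$ is full at $h$, let $j>h$ be the first index where it is not. Take $x=\LA_j$, $\LB_j$ or $\LS_{j-1}$ according as $\tau'_j=\emptyset$, $\LB$ or $\LS$. Change the types to $\tau_h=\tau(y)$ and $\tau_p=\LB$ for $h<p\le j$.
\item If $\tau'_h=\LS$ and $R'$ is linked at $h$, let $e>h$ be the first index where it is not linked. Take $j=h$ and $x=\LS_e$, and change the type at $h$ to $\tau_h=\tau(y)$.
\end{itemize}
We check that this always produces a walk. Equation \eqref{gexc} holds, and it gives $g\ge0$ because $R'$ is not full at $j$. It also shows that $R$ has the required links and is not linked at $h-1$. So \eqref{mh} and \eqref{mp} hold, and they give $m_p\geq0$ for $p\ne h$. A letter of level $h$ always leaves $\lambda'_h>\lambda'_{h+1}$. If $R'$ is full at $h$, then \eqref{start} gives $m'_h\ge1$, and therefore $m_h\ge0$ in both cases.

Finally, $\mu$ is a partition: for $x=\LA_j$ use \eqref{mp}, and for $x=\LB_j$ use \eqref{end} with $\tau_j=\LB$. The letter $\LS_{j-1}$ in the first case is applicable by \eqref{mp}, and the letter $\LS_e$ in the second case by \eqref{end}. The pair $(R,x)$ is exceptional and is mapped back to $(y,R')$.
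\end{proof}

\begin{example}
The row $R=\LS_1\LA_2\LB_2$ leads from $(2,1)$ to $(2,1)$ and is linked at $1$. Each of the letters $\LA_2$, $\LB_2$, $\LS_1$, $\LS_2$ bumps $\LS_1$ exceptionally. The new rows are, respectively,
$$\LA_1\LB_1\LA_2,\qquad \LA_1\LB_1\LB_2,\qquad \LA_1\LB_1\LS_2,\qquad \LS_1\LA_2\LB_2.$$
\end{example}

\begin{prop}\label{bump}
Suppose that $x_1$ bumps $y_1$ from $R$, and that $x_2$ is inserted into the resulting row $R'$. Then $x_1x_2$ is a descent if and only if $x_2$ bumps a letter $y_2$ such that $y_1y_2$ is a descent.
\end{prop}
\begin{proof}
Let $h=h(y_1)$. Let $x_2$ have index $i_2$, and let the block of $i_2$ in $R'$ start at $f'$. The first condition says that $i_2\le h(x_1)$. The second says that $R'$ has a letter in the interval $[\LT_{f'},\LT_h]$.

Suppose the first bump is ordinary. Then $x_1$ is the last letter $\le\LT_h$ of $R'$, so the second condition is $f'\le h(x_1)$. It suffices to see that $R'$ is not linked at $h(x_1)$. If $x_1=\LA_i$, this holds because $\tau'_i=\emptyset$. If $x_1=\LT_i$ and $h>i$, it holds because $\tau'_{i+1}=\emptyset$. If $h=i$, it follows from \eqref{gord} for $x_1=\LB_i$, and from the definition of an ordinary pair for $x_1=\LS_i$.

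Suppose the first bump is exceptional. Then $R'$ contains $\LT_h$, so the second condition is $f'\le h$. By \eqref{gexc} and the definition of $\tau'$, the block of $h$ in $R'$ ends at $h(x_1)$. Hence $f'\le h$ if and only if $i_2\le h(x_1)$.
\end{proof}

\subsection*{Insertion into a tableau}
A \emph{tableau} is a filling of a Young diagram whose rows $R_1,R_2,\ldots$ (from the top) are rows in our sense, and in which every entry below the top row, followed by the entry above it, is a descent. Its \emph{reading word} is $\cdots R_2R_1$. Let $\Tab(\lambda,\mu)$ be the set of tableaux whose reading word is a walk from $\lambda$ to $\mu$.

Let $A_p(R)$ and $N_p(R)$ count the letters of $R$ that are $\le\LA_p$ and $\le\LT_p$, respectively, with $N_0=0$. A row $S$ \emph{fits} under $R$ in a tableau exactly when
$$\sigma_p:=N_{p-1}(R)-A_p(S)\ge0\qquad\text{for all }p\geq1.$$
If $SR$ is a walk, then \eqref{start} for $R$ and \eqref{end} for $S$ yield
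\begin{equation}\label{slack}
\sigma_{p+1}-\sigma_p=\big(g_p(S)-[\tau_{p+1}(S)=\LB]\big)-\big(g_p(R)-[\tau_p(R)=\LB]\big).
\end{equation}
Both terms in parentheses are at least $-1$. The first equals $-1$ exactly when $S$ is linked at $p$, and the second exactly when $R$ is full at $p$.

We record how the insertion of $x$ changes these counts. The exceptional case follows from \eqref{mh} and \eqref{mp}, whose notation we keep.
\begin{enumerate}
\item[(I1)] In an ordinary bump, $A_p$ grows by $1$ if $x\le\LA_p<y$, and $N_p$ grows by $1$ if $x\le\LT_p<y$. Nothing else changes. Appending behaves in the same way with $y=\infty$.
\item[(I2)] In an exceptional bump with $j>h$, the number $A_p$ grows by $1$ for $h\le p<j$, and also for $p=j$ if $x=\LA_j$. The number $N_p$ grows for $h\le p<j$. Nothing else changes. If $j=h$, the only change is that $N_h$ grows by $[y=\LA_{h+1}]$.
\item[(I3)] If $y$ is the $c$-th letter of $R$, then $N_h(R')\ge c$, with equality for an ordinary bump.
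\item[(I4)] If $x=\LA_i$, then $A_i$ grows by $1$. If $x=\LT_i$, then the new row $R'$ contains $\LT_i$. In both cases $A_i(R)<A_{h(x)+1}(R')$.
\end{enumerate}

\begin{prop}\label{fit}
Let $SRx$ be a walk, where $S$ and $R$ are rows. Suppose that $x$ bumps $y$ from $R$, leaving $R'$, and that inserting $y$ into $S$ leaves the row $S'$. Then $S$ fits under $R$ if and only if $S'$ fits under $R'$.
\end{prop}
\begin{proof}
Let $y$ have index $q$, level $h$, and position $c$ in $R$.

Assume that $S$ fits under $R$. No $N_p$ decreases, so we only need to consider those $p$ for which $A_p(S)$ grows. If $y$ is appended to $S$ or causes an ordinary bump, then any such $p$ satisfies $p\ge h+1$, and
$$A_p(S')=A_q(S)+1\le N_{q-1}(R)+1\le c\le N_h(R')\le N_{p-1}(R').$$
The same chain applies to $p=q$ whenever $y=\LA_q$.

It remains to treat $f\le p<j$, where $y$ causes an exceptional bump in $S$ with parameters $f<j$. Here $y$ is $\LA_j$, $\LS_{j-1}$ or $\LB_j$. In the first two cases $\tau_{j-1}(R)=\tau(y)\ne\LB$. In the third, $g_{j-1}(R)\ge1$ by \eqref{gord} or \eqref{gexc}. So $R$ is not full at $j-1$. Since $S$ is linked at $f,\ldots,j-1$, equation \eqref{slack} gives
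$$\sigma_f\ge\dots\ge\sigma_{j-1}>\sigma_j\ge0.$$
Thus there is room for each of these $A_p(S)$ to grow by $1$.

\smallskip
Conversely, assume that $S'$ fits under $R'$. Now we only need to consider those $p$ for which $N_{p-1}(R)$ grows. If the bump in $R$ is ordinary, then $p\le q$ and $N_{p-1}(R)=c-1$. By (I4) and (I3),
$$A_p(S)\le A_q(S)<A_{h+1}(S')\le N_h(R')=c,$$
as required.

Let the bump in $R$ be exceptional, and let $j$ now be its parameter. If $j=h$, the only case is $p=h+1$ and $y=\LA_{h+1}$, in which $N_h(R)$ and $A_{h+1}(S)$ both grow by $1$. So let $j>h$. We need $\sigma_{h+1},\ldots,\sigma_j\ge0$. Since $R$ is full at $h+1,\ldots,j-1$, these numbers weakly increase by \eqref{slack}, and it suffices to treat $\sigma_{h+1}$. As $N_{h-1}(R)$ does not change,
$$\sigma_h\ge A_h(S')-A_h(S)\ge0.$$
Since $g_h(R)=0$ and $\tau_h(R)=\tau(y)$, equation \eqref{slack} gives $\sigma_{h+1}\ge\sigma_h-1$. Equality forces $S$ to be linked at $h$ and $y\in\{\LA_{h+1},\LS_h\}$. But then $y$ causes an exceptional bump in $S$ with parameter $h+1$. By (I2), $A_h(S)$ grows, so $\sigma_h\ge1$.
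\end{proof}

\begin{problem}\label{p:rsk}
Construct a bijection between sequences of rows $(W_1,\ldots,W_n)$ whose concatenation is a walk from $\lambda$ to $\mu$, and pairs $(P,Q)$ in which $P\in\Tab(\lambda,\mu)$ and $Q$ is a semistandard tableau of the same shape with entries at most $n$. The entry $r$ should occur $|W_r|$ times in $Q$, and the number of letters of each type should be preserved.
\end{problem}
\begin{proof}[Construction]
Starting from the empty tableau, insert the letters of the walk one at a time into the top row. Insert each bumped letter into the next row, until a letter is appended. The reading word remains a walk by Problem~\ref{p:row}, and the filling remains a tableau by Proposition~\ref{fit}. Record the new cells in a standard tableau.

This can be reversed from any corner of any tableau whose reading word is a walk. Remove the corner letter; the row below still fits. Suppose a letter $y$ has just been extracted from a row $S'$ lying under $R'$. By (I4), $N_{h(y)}(R')\ge A_{h(y)+1}(S')\ge1$, so $yR'$ is not a row. The inverse map of Problem~\ref{p:row} therefore applies, and by Proposition~\ref{fit} the two new rows fit. We obtain a bijection between walks and pairs consisting of some $P\in\Tab(\lambda,\mu)$ and a standard tableau of the same shape.

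If $x_1$ is appended to a row, then the next letter $x_2$ is appended to it exactly when $x_1x_2$ is not a descent. Together with Proposition~\ref{bump}, applied row by row, this shows that the second of two consecutive new cells lies in a strictly lower row exactly when the inserted letters form a descent. So the walk and the standard tableau have the same descent set. Writing $r$ in the cells created by $W_r$ gives the required bijection, by the usual standardization of semistandard tableaux.
\end{proof}

\section{Combinatorics of arrow patterns}\label{sec:ap}

\subsection*{Infinite tableaux}
In this section $\lambda$ is the partition from Problem~\ref{p:walk}. We also need tableaux of skew shape, and tableaux for other orders of the letters. In each case rows and columns weakly increase, no $\LA_i$ is repeated in a column, and no $\LT_i$ is repeated in a row.

Let $\mathcal F_n$ be the set of tableaux, for the standard order, with $n$ infinite rows such that row $r$ is eventually constant equal to $\LA_r$. The letters $\LA_r$ in row $r$ form its \emph{run}. The finitely many letters outside the runs are the \emph{steps}. For $F\in\mathcal F_n$ and large $L$, put
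$$c_p(F)=L+\#\{\LB_p\text{ in }F\}-\#\{\LA_p\text{ in the first $L$ columns of }F\}\qquad(1\le p\le n).$$

Suppose that $\LT=\LT_p$ immediately precedes $\LA=\LA_q$ in the order. The cells containing these two letters form a skew shape with no $2\times2$ square, so its components are ribbons. Traverse each ribbon from southwest to northeast. Its first entry is arbitrary. Every later entry is $\LA$ if it is reached by an east step, and $\LT$ if it is reached by a north step. For the order with $\LA$ and $\LT$ interchanged, the last entry is arbitrary, and every other entry is determined in the same way by the step leaving it.

We \emph{switch} $\LT$ and $\LA$ by moving every entry, with its color, one cell back along its ribbon. In a finite ribbon the first entry moves to the last cell. In our situation exactly one ribbon is infinite, namely the one containing the run of row $q$, and its first entry is \emph{expelled}. The switch is a bijection onto the pairs consisting of a tableau for the new order and an expelled letter in $\{\LA_q,\LS_p,\LB_p\}$.

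\begin{problem}\label{p:theta}
Construct a bijection $\Theta\colon\mathcal F_n\to\AP_n$ such that, for $T=\Theta(F)$, the sequence $d(\q k,T)$ is the reverse of $\lambda+c(F)$. The numbers of letters of types $\LB$ and $\LS$ in $F$ should equal the numbers of entries $u$ and $w$ in $T$.
\end{problem}
\begin{proof}[Construction]
For $p=n-1,\ldots,1$, switch $\LT_p$ successively with $\LA_{p+1},\ldots,\LA_n$. Set $T_{n+1-q,\,n+1-p}$ equal to $v$, $w$ or $u$ according as the switch of $\LT_p$ and $\LA_q$ expels $\LA_q$, $\LS_p$ or $\LB_p$. In the final order all letters $\LA_r$ precede all letters $\LT_p$. The only tableau for this order consists of the runs alone, and it has $c=0$. So $\Theta$ is a bijection.

During the switch, one $\LA_q$ enters the first $L$ columns from the right. Hence $c$ decreases by $0$, $\eps_q$ or $\eps_p+\eps_q$ in the three cases. Now add $\eps_q$ to each of the three vectors attached to a pair $p<q$ in the definition of $d(\q k,T)$, and compensate by replacing $k_q$ with $k_q-(q-1)$. After reversing the coordinates, this is the claimed formula.
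\end{proof}

\begin{definition}
A tableau $F\in\mathcal F_n$ is \emph{admissible} if its steps, in reading order, form a walk starting at $\lambda$. We let $\Adm(\q k)$ be the image under $\Theta$ of the set of admissible tableaux.
\end{definition}

\begin{problem}\label{p:trunc}
Construct a bijection $F\mapsto P$ from admissible tableaux to the elements of $\Tab(\lambda,\emptyset)$ with at most $n$ rows, such that $P$ has shape $\lambda+c(F)$ and the same letters $\LS_p$, $\LB_p$ as $F$.
\end{problem}
\begin{proof}[Construction]
Let the steps of $F$ lead to the partition $\kappa$. Shorten the run of row $r$ to length $\kappa_r$, and call the resulting row $R_r$. When this run is read, part $r$ equals $\kappa_r$ and part $r+1$ is already $0$. The later steps neither change nor inspect part $r$. Hence $R_n\cdots R_1$ is a walk from $\lambda$ to $\emptyset$. Counting the letters $\LA_r$ gives $|R_r|=\lambda_r+c_r(F)$.

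For $S=R_{r+1}$ and $R=R_r$, the inequalities $\sigma_p\geq0$ with $p\le r$ are inherited from $F$. Since $g_r(R)=0$ and $\tau_r(R)=\tau_{r+1}(S)=\emptyset$, equation \eqref{slack} gives $\sigma_{r+1}\ge\sigma_r\ge0$. Moreover $\sigma_p=\sigma_{r+1}$ for $p>r+1$. So $P$ is a tableau.

Conversely, row $r$ of any such $P$ has letters at most $\LA_r$, by the remark after Problem~\ref{p:walk}. Extending it by infinitely many letters $\LA_r$, for each $r\le n$, gives an admissible tableau.
\end{proof}

\subsection*{Cancelling the other arrow patterns}

\begin{problem}\label{p:inv}
Construct an involution $F\mapsto F^*$ on the non-admissible tableaux that preserves the numbers of letters of types $\LB$ and $\LS$, and exchanges two adjacent entries of $\lambda+c(F)-(1,2,\ldots,n)$.
\end{problem}
\begin{proof}[Construction]
Let the first inapplicable step be in the cell $\gamma$, in row $r$ and column $l$. For some $p<r$, it is $\LA_p$, $\LS_p$ or $\LB_{p+1}$, and parts $p$ and $p+1$ of the current partition are equal. Write $\LA,\LT,\LS,\LB$ for the letters of index $p$, and $\LA',\LT',\LS',\LB'$ for those of index $p+1$.

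Let $\theta$ be the set of cells that contain a letter of index $p$ or $p+1$ and do not precede $\gamma$ in reading order. Any letter of these indices to the left of $\gamma$ in its row is an $\LA$, since the two parts differ after a $\LT$ or an $\LA'$. No cell of $\theta$ lies above such an $\LA$. Thus $\theta$ is a skew shape, $\gamma$ is the first cell of its bottom row, and $\theta$ contains the runs of rows $p$ and $p+1$. All tableaux on $\theta$ below use the letters of these two indices, and are eventually $\LA$ and $\LA'$ in these two rows. Let $\mathcal H$ be the set of such tableaux $H$, for the standard order, with $H(\gamma)\in\{\LA,\LS,\LB'\}$.

\smallskip
\emph{Every $H\in\mathcal H$ may replace the filling of $\theta$ in $F$.} Let $R$ be row $r$, and let $S$ be the row below it, if there is one. The only condition that could fail is $A_{p+1}(S)\le N_p(R)$. After $S$ has been read, parts $p$ and $p+1$ differ by exactly $l-1-N_{p-1}(R)$, which is at most $l-1-A_p(S)$. By \eqref{end}, they differ by at least $A_{p+1}(S)-A_p(S)-[\tau_{p+1}(S)=\LB]$. Therefore
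$$A_{p+1}(S)\le l-1+[\tau_{p+1}(S)=\LB].$$
We always have $N_p(R)\ge l-1$. If $A_{p+1}(S)=l$, then $S$ has $\LB'$ in column $l+1$, so the right neighbor of $\gamma$ lies in $\theta$. This forces $H(\gamma)\ne\LB'$, and hence $N_p(R)\ge l$. The replacement thus gives an element of $\mathcal F_n$, with the same $\gamma$, $p$ and $\theta$.

\smallskip
For a filling of a set of cells, put $D=(\#\LB-\#\LA)-(\#\LB'-\#\LA')$, counting in the first $L$ columns. Entries $p$ and $p+1$ of $\lambda+c(F)-(1,\ldots,n)$ differ by $D(H)+1$. Their sum depends only on the numbers of letters of each color in $H$, and the other entries do not depend on $H$. So we need an involution on $\mathcal H$ that negates $D+1$ and preserves the number of letters of each color.

\smallskip
\emph{An auxiliary involution.} We first define an involution $\iota$ on tableaux for the order $\LA<\LA'<\LT<\LT'$ that negates $D$ and preserves these numbers. On $\LA$ and $\LA'$ it is the Bender--Knuth involution \cite{BK}: columns containing both letters are left alone, and in each row the remaining segment $\LA^i\LA'^j$ becomes $\LA^j\LA'^i$.

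If a row contains both $\LT$ and $\LT'$, exchange their colors. In each column, the remaining letters $\LT$, $\LT'$ form a segment $\LT^i\LT'^j$, which may be refilled with any other such segment. List its colors from top to bottom, with a divider between the unprimed and the primed letters. Keep every $\LS$ of this list in place. If the divider is the $m$-th of the other symbols from the top, make it the $m$-th from the bottom. Refill the segment according to the new list. This exchanges the numbers of letters $\LB$ and $\LB'$.

A tableau $K$ on $\theta$ has $K(\gamma)=\LS'$ exactly when $\gamma$ belongs to such a segment and its list ends with $\LS$. So $\iota$ preserves this property.

\smallskip
\emph{The involution on $\mathcal H$.} Switching $\LT$ and $\LA'$ in $H$ produces a tableau $K$ for the new order and an expelled letter $\beta\in\{\LA',\LS,\LB\}$. As in Problem~\ref{p:theta},
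$$D(H)+1=D(K)+[\beta\ne\LS].$$

Suppose first that $H(\gamma)\in\{\LA,\LB'\}$ and $\beta\ne\LS$. Then $K(\gamma)=H(\gamma)$ contributes $-1$ to $D$, so $D(H)+1$ is the value of $D$ on $\theta\setminus\{\gamma\}$. The cell $\gamma$ has no upper neighbor in $\theta$ if it contains $\LA$, and no right neighbor if it contains $\LB'$. So $\theta\setminus\{\gamma\}$ is a skew shape on which $K(\gamma)$ imposes no condition. Apply $\iota$ to this shape, keep $K(\gamma)$ and $\beta$, and switch back.

Now consider all other $H$. If $H(\gamma)=\LS$, then $\gamma$ is the first cell of a ribbon. In this case, before switching, exchange its entry with the first entry of the infinite ribbon (doing nothing if the two cells coincide). After this, the expelled letter is always $\LS$, and $D(H)+1=D(K)$. The map $H\mapsto K$ is a bijection onto the tableaux with $K(\gamma)\ne\LS'$. Indeed, those with $K(\gamma)\in\{\LA,\LB'\}$ come from $H(\gamma)\in\{\LA,\LB'\}$, and those with $K(\gamma)\in\{\LA',\LT\}$ come from $H(\gamma)=\LS$. Apply $\iota$ to $K$ and invert this bijection.
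\end{proof}

\section{The operator formula}\label{sec:op}

\begin{proof}[Proof of Theorem~\ref{main}]
Problems~\ref{p:walk} and~\ref{p:rsk}, with $W_r=R_{n+1-r}$, map $\DMT(\q k)$ bijectively to pairs $(P,Q)$. Here $P\in\Tab(\lambda,\emptyset)$ has at most $n$ rows, because $Q$ does. Problems~\ref{p:trunc} and~\ref{p:theta} turn $P$ into some $T\in\Adm(\q k)$, and $d(\q k,T)$ is the reverse of the shape of $P$. In particular it is weakly increasing.

The number of entries $r$ in $Q$ is the exponent of $X_{n+1-r}$. Reverse the content of $Q$ by the Sch\"utzenberger involution, which is a product of $\binom n2$ Bender--Knuth involutions. Then read the result as a classical Gelfand--Tsetlin pattern $G$ \cite[Section 7.10]{Sta}. The numbers of $u$'s and $w$'s are preserved throughout, and hence so is the number of $v$'s. This proves (1). Part (2) is Problem~\ref{p:inv}, transported by $\Theta$.

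For (3), first apply Problem~\ref{p:gt} for each $T$. This leaves the pairs $(T,G)$ for which $\q d=d(\q k,T)$ has $\sgn(\q d)\ne0$ and $G\in\GT(\q d^\uparrow)$. If $T$ is not admissible, then $T^*$ has the same weight, the same $\q d^\uparrow$, and the opposite value of $\sgn(\q d)$. So $(T,G)\mapsto(T^*,G)$ cancels all these pairs. The remaining pairs correspond to $\DMT(\q k)$ by (1). Up to this point all weights are preserved, which proves \eqref{op}. Problem~\ref{p:mt} completes a chain of reductions $\SGT(\q k)\Rightarrow\MT(\q k)$.

It remains to bound the running time. The walks have length at most $|\lambda|+2\binom n2$, and each letter is inserted into at most $n$ rows. A tableau in Problem~\ref{p:theta} has at most $\binom n2$ letters $\LT_p$. A column without such letters reads $\LA_1,\ldots,\LA_n$, so all steps lie in the first $\binom n2$ columns. Hence each switch, and the involution of Problem~\ref{p:inv}, takes polynomial time. Problem~\ref{p:gt} is a chain of at most $n^3$ simple reductions, and a chain is traversed at most once in each direction.
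\end{proof}

The reduction in (3) preserves the exponents of $u$ and $X_1$. Thus, like the sijection of \cite{Ino}, it is compatible with the inversion number and the top entry.

\begin{example}
Let $\q k=(0,1,2)$. Take the triangle with middle row $1,2$, both labeled $u$, and top entry $1$, labeled $v$. Its rows are $R_3=\LB_1\LB_2$, $R_2=\LA_2$ and $R_1=\LA_1$. The letter $\LA_2$ bumps $\LB_1$ exceptionally and leaves the row $\LA_1\LB_1$. After inserting $\LA_1$ we get
$$P=\begin{matrix}\LA_1&\LA_1\\ \LB_1\\ \LB_1\end{matrix}\,,\qquad Q=\begin{matrix}1&1\\2\\3\end{matrix}\,.$$
The three switches expel $\LA_3$, $\LB_1$, $\LB_1$. So $T_{1,2}=v$, $T_{2,3}=T_{1,3}=u$, and $d(\q k,T)=(1,1,2)$. Five of the $27$ arrow patterns are admissible, and
$$\mathcal R_{(0,1,2)}=v^3+uv^2s_{(1,1)}+uvw\,s_{(1,1,1)}+u^2v\,s_{(2,1,1)}+u^3s_{(2,2,2)}.$$
\end{example}

\section{Plane partitions}\label{sec:pp}

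From now on $\q k=(0,\ldots,n-1)$, so $\lambda=\emptyset$.

\subsection*{Totally symmetric plane partitions}
A TSPP is an order ideal $\Pi$ of $\{1,\ldots,n-1\}^3$ that is invariant under permuting coordinates. For $j,p\ge1$, let $z_{j,p}$ be the number of points $(j,j+p-1,l)\in\Pi$ with $l\ge j+p-1$. This identifies TSPPs with the arrays of non-negative integers such that
\begin{equation}\label{z}
z_{1,1}\le n-1,\qquad z_{j,p+1}<z_{j,p}\ \text{ unless both are }0,\qquad z_{j+1,p}\le z_{j,p+1}.
\end{equation}
Let $\alpha_j$ be the number of non-zero entries $z_{j,p}$ for fixed $j$. The shape $\pi(\Pi)$ has Frobenius coordinates $(\alpha_j-1\mid z_{j,1})$, taken over all $j$ with $\alpha_j>0$. The weight is
$$\omega(\Pi)=u^{\sum_j\alpha_j}\,w^{\sum_j(z_{j,1}-\alpha_j)}\,v^{\binom n2-\sum_jz_{j,1}}.$$
These are the shape and weight used in \cite[Theorem 1.1]{AF}. The \emph{$j$-th leg} of a tableau is the part of column $j$ strictly below the diagonal.

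\begin{problem}\label{p:tspp}
Construct a bijection between TSPPs $\Pi$ and the tableaux $P\in\Tab(\emptyset,\emptyset)$ with at most $n$ rows. The tableau $P$ should have shape $\pi(\Pi)$, with $\sum_j\alpha_j$ letters of type $\LB$ and $\sum_j(z_{j,1}-\alpha_j)$ letters of type $\LS$.
\end{problem}
\begin{proof}[Construction]
Let $P\in\Tab(\emptyset,\emptyset)$. The first letter of index $q$ in the reading word must be $\LB_q$; say it lies in row $r_q$ and column $l_q$. No letter of index $q$ lies to the left of column $l_q$. Indeed, such a letter would be in a higher row, and the entry under it in row $r_q$ would be both $\ge\LT_q$ and $<\LT_q$. The first $\LB_{q-1}$ is read before the first $\LB_q$ and is smaller, so $l_{q-1}<l_q$. Hence column $j$ contains only indices at most $j$.

Row $r$ contains only letters at most $\LA_r$, and in any tableau the indices strictly increase along diagonals. So the cell $(r,j)$ has index $\min(r,j)$. It follows that row $j$ consists of letters $\LA_j$ from the diagonal on, and that the $j$-th leg consists of letters $\LT_j$. Since the walk ends at $\emptyset$, the number $\alpha_j$ of letters $\LA_j$ equals the number of letters $\LB_j$. Let the $p$-th $\LB_j$ from the bottom lie in row $j+z_{j,p}$, and put $z_{j,p}=0$ for $p>\alpha_j$.

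We claim that a tableau of this form is a walk exactly when every leg has a letter of type $\LB$ at the bottom and $z_{j+1,p}\le z_{j,p+1}$ for all $j,p$. The first condition is clearly necessary. Suppose the $p$-th $\LB_{j+1}$ is in row $r$. For it to be applicable, there must be at least $p$ letters $\LB_j$ in rows $\ge r$. The cell $(r-1,j)$ contains $\LB_j$ or an applicable $\LS_j$. In either case there are at least $p+1$ letters $\LB_j$ in rows $\ge r-1$, which is the stated inequality.

Conversely, the inequality makes the $p$-th $\LB_{j+1}$ applicable. If an $\LS_j$ has exactly $p$ letters $\LB_{j+1}$ in lower rows, then the two conditions put at least $p+1$ letters $\LB_j$ below it, so it is applicable as well. The letters $\LA_j$ are read when part $j+1$ is $0$, and they cause no problem. Thus the tableaux correspond to the arrays \eqref{z}.
\end{proof}

Theorem~\ref{tspp} follows by combining Problems~\ref{p:walk}, \ref{p:rsk} and~\ref{p:tspp} and reversing the content of $Q$ as before.

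\subsection*{Descending plane partitions}
A DPP is a filling of a shifted Young diagram with positive integers, weakly decreasing along rows and strictly decreasing down columns. The first entry of each row must exceed the length of that row, and must be at most the length of the preceding row, if there is one.

Replace each entry $r$ of the recording tableau $Q$ by $n+1-r$, and call the result $\overline Q$. Give the pair $(\Pi,\overline Q)$ the sign $(-1)^{\sum_j(z_{j,1}-\alpha_j)}$. That the signed count of these pairs is the number of DPPs was computed in \cite[Theorem 1.2]{AF}.

\begin{problem}\label{p:dpp}
Construct a reduction from the pairs $(\Pi,\overline Q)$ to the DPPs with parts at most $n$ that does not change the entries of $\overline Q$ on and above the diagonal.
\end{problem}
\begin{proof}[Construction]
Let $y_{j,p}$ be the number of entries $\ge p$ in the $j$-th leg of $\overline Q$. Then $y_{j,1}=z_{j,1}$ and $y_{j,p}-y_{j,p+1}\in\{0,1\}$.

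Suppose $y=z$. Then the sign is positive, and the $j$-th leg reads $\alpha_j,\ldots,2,1$. The conditions relating the legs to the rest of $\overline Q$ say that the $j$-th diagonal entry is greater than $\alpha_j$ and at most $\alpha_{j-1}$. So the entries on and above the diagonal form a DPP, and every DPP arises exactly once.

Otherwise choose the smallest $p$, and then the smallest $j$, with $y_{j,p+1}\ne z_{j,p+1}$. By \eqref{z}, we have $z_{j,p}\geq 1$ and $y_{j,p+1}>z_{j,p+1}$. Also $z_{i,q}=y_{i,q}=\max(z_{i,1}-q+1,0)$ for $q\le p$, and for $q=p+1$ if $i<j$. If the $j$-th leg contains $p$, delete this entry and subtract $1$ from $z_{j,1},\ldots,z_{j,p}$. If it does not, insert $p$ and add $1$ to these numbers. This reverses the sign and preserves $p$, $j$ and all $\alpha_i$. It remains to check that the new pair is valid.

The new value of $z_{j,p}$ is $y_{j,p+1}$ or $y_{j,p+1}+1$. It therefore exceeds $z_{j,p+1}\ge z_{j+1,p}$, and so $z_{j+1,q}\le z_{j,q+1}$ for $q<p$. The $j$-th diagonal entry of $\overline Q$ exceeds $p$. If $j>1$, comparing the numbers of entries $>p$ in columns $j-1$ and $j$ gives
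$$y_{j,p+1}<y_{j-1,p+1}=z_{j-1,p+1}.$$
Hence $z_{j,q}\le z_{j-1,q+1}$ for $q\le p$.

For $q\le p$, column $j$ of the new $\overline Q$ has $j+z_{j,q}$ entries $\ge q$. Column $j-1$ has $j-1+z_{j-1,q}$ of them, and column $j+1$ has at most $j+1+z_{j+1,q}$. By the inequalities just proved, these counts weakly decrease from left to right. The counts for $q>p$ are unchanged, so the rows of $\overline Q$ still weakly decrease. Its columns consist of distinct entries at most $n$, which also gives $z_{1,1}\le n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dpp}]
Problem~\ref{p:mt} reduces $\DMT(0,\ldots,n-1)$ to ASMs. Problems~\ref{p:walk}, \ref{p:rsk}, \ref{p:tspp} and~\ref{p:dpp} reduce the same signed set to DPPs. The involution principle, applied to these two involutions, gives the bijection.

Both involutions preserve the number of labels $u$. For a DPP this is $\sum_j\alpha_j$, the number of parts. For an ASM it is the number of entries with $M_{i,j}>M_{i+1,j}$, which is well known to be the inversion number (see \cite[Section 3]{AF}, where the entries $-1$ are counted separately). Both involutions also preserve $|R_n|$: row $n-1$ of the triangle has no special entries, and the legs of $\overline Q$ contain no entry $n$. This length is the number of entries $n$ in $\overline Q$. It is also the number of labels $u$ in row $n-1$, that is, the number of zeros to the right of the $1$ in the last row of the ASM.
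\end{proof}

\section{Concluding remarks}

\subsection*{Remaining signs}
At $u=v=X_1=\dots=X_n=1$, each special entry, and so each $-1$ of an ASM, has total weight $w+2$. For every integer $x\ge2$, Theorems~\ref{main}(1) and~\ref{tspp} therefore give sign-free bijections for the $x$-enumeration, once the label $w$ is given $x-2$ colors. The plain enumeration needs $w=-1$, and this is the only sign that survives. It is removed in polynomial time on either side, by Problems~\ref{p:mt} and~\ref{p:dpp}, but the two cancellations are different.

\subsection*{Open questions}
One would most like a polynomial-time bijection between ASMs and DPPs, and Theorem~\ref{dpp} falls short of this. We have no polynomial bound on the number of times its two involutions alternate. It would suffice to find one polynomial-time involution on $\DMT(0,\ldots,n-1)$ whose fixed points can be read both as ASMs and as DPPs. We have also not treated the signed monotone triangles with arbitrary integer bottom rows that are covered in \cite{FK1,Ino}. Theorem~\ref{main}(1) fails for them, but part (3) may have an analogue.

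\end{document}
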